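\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathrm{C}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
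\newcommand{\cD}{\mathcal D}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{Extendible characters and the Lockett condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
To every normal subgroup $Y$ of a finite nilpotent group $T$ we attach a Fitting class of finite soluble groups. It satisfies the Lockett condition if and only if every $T$-invariant linear character of $Y$ extends to $T$. It follows that the Lockett condition is not inherited by intersections, which answers a question of Lausch from 1982 (Kourovka Notebook, Problem~8.30). We also show that the Fitting class generated by $S_3$ has infinitely many Fitting subclasses (Problem~14.31).
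\end{abstract}

\section{Introduction}

Every class of groups considered here consists of finite soluble groups, and $\fS$ stands for the class of all of them. Let $\fX$ be a Fitting class, that is, a non-empty class closed under normal subgroups and under products of normal subgroups. The largest normal $\fX$-subgroup of $G$ is denoted by $G_\fX$. Lockett~\cite{Lockett} introduced the Fitting classes
\[\fX^*:=\{G:(G\times G)_\fX\text{ projects onto both factors}\},\qquad\fX_*:=\bigcap_{\fY^*=\fX^*}\fY,\]
where $\fY$ runs through Fitting classes. If $\fX^*=\fX$, then $\fX$ is called a \emph{Lockett class}. The class $\fS_*$ is the smallest non-trivial normal Fitting class, and one always has $\fX_*\subseteq\fX\cap\fS_*$. When equality holds, $\fX$ is said to satisfy the \emph{Lockett condition}. The so-called Lockett conjecture predicted that this is always the case. It has been confirmed for
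\begin{itemize}
\item subgroup-closed Fitting formations (Bryce--Cossey~\cite{BryceCossey}),
\item the products $\fY\mathfrak N$ and $\fY\fS_\pi\fS_{\pi'}$, where $\fY$ is a Fitting class, $\mathfrak N$ is the class of nilpotent groups and $\fS_\pi$ is the class of soluble $\pi$-groups (Beidleman--Hauck~\cite{BeidlemanHauck}),
\item local Fitting classes (Vorob'ev~\cite{Vorobev}).
\end{itemize}
Berger and Cossey~\cite{BergerCossey} refuted the conjecture in general. The first and the last family above are closed under intersections, and in 1982 Lausch~\cite[Problem~8.30]{Kourovka} asked whether the intersection of any two Fitting classes with the Lockett condition satisfies it as well. We give a negative answer and determine the extent of the failure in our examples.

\begin{Def}
For a Fitting class $\fX$ let $\cD(\fX)$ be the lattice of Fitting classes $\fZ$ such that $\fX_*\subseteq\fZ\subseteq\fX\cap\fS_*$.
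\end{Def}

Thus the Lockett condition means that $\cD(\fX)$ has only one element. We write $\fX\vee\fY$ for the Fitting class generated by $\fX$ and $\fY$.

\begin{Thm}\label{thm:main}
Let $T\ne1$ be a finite nilpotent group. Then there are Lockett classes $\fC(Y)$, indexed by the normal subgroups $Y$ of $T$, with the following properties:
\begin{enumerate}[(a)]
\item\label{main:a} $\fC(Y_1)\cap\fC(Y_2)=\fC(Y_1\cap Y_2)$ and $\fC(Y_1)\vee\fC(Y_2)=\fC(Y_1Y_2)$.
\item\label{main:b} $\cD(\fC(Y))$ is isomorphic to the subgroup lattice of $(Y\cap T')/[Y,T]$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor:lausch}
For every finite abelian group $A\ne1$ there are Lockett classes $\fX$ and $\fY$ satisfying the Lockett condition such that $\cD(\fX\cap\fY)$ is isomorphic to the subgroup lattice of $A$. In particular, $\fX\cap\fY$ violates the Lockett condition.
\end{Cor}
\begin{proof}
Choose a product of rings $\mathbb Z/n\mathbb Z$ with additive group $A$, and let $T$ be the group of upper unitriangular $3\times3$-matrices over it. Let $Y_1$ and $Y_2$ be defined by the vanishing of the entries $(2,3)$ and $(1,2)$ respectively. Then $[Y_i,T]=T'=Y_1\cap Y_2=\Z(T)\cong A$. Apply Theorem~\ref{thm:main} with $\fX:=\fC(Y_1)$ and $\fY:=\fC(Y_2)$.
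\end{proof}

Theorem~\ref{thm:main} is related to work of Sambale~\cite{Sambale}, who shows that the extendibility of a character to all overgroups can be tested inside the automorphism group. Suppose that $\Z(G)=1$. A linear character of $G$ is invariant under $\Aut(G)$ precisely when it is trivial on $[G,\Aut(G)]$. By \cite[Proposition~3.4]{Sambale}, such a character extends to every normal overgroup precisely when it is trivial on $G\cap\Aut(G)'$. In our examples these two subgroups are the radicals of $G$ for $\fX_*$ and for $\fS_*$. The proof uses a soluble group which controls its subnormal overgroups much as a simple socle does in \cite[Theorem~6.10]{Sambale}. It is constructed in Section~\ref{sec:socle}.

The method of building a Fitting class around one such group is due to Dark~\cite{Dark} (see \cite[Section~IX.5]{DH}). The use of a homomorphism that is defined on such a class, but not on all of $\fS$, goes back to \cite{BergerCossey}, which is the closest earlier work.

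Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:consequences} collects some consequences. In Section~\ref{sec:S3} an independent Dark-type argument answers a second question. The formation generated by a finite soluble group has only finitely many subformations \cite{BBH}, and \cite[Problem~14.31]{Kourovka} asks whether the same holds for Fitting classes.

\begin{Thm}\label{thm:S3}
The Fitting class generated by $S_3$ contains infinitely many pairwise incomparable Fitting classes.
\end{Thm}

\section{A soluble substitute for a simple socle}\label{sec:socle}

We use the standard properties of coprime action without comment. The first lemma is a finite field version of a theorem of Isaacs~\cite{Isaacs}.

\begin{Lem}\label{lem:stabilizer}
Let $n,d\ge1$, let $v$ be a sufficiently large prime and let $W:=\FF_v^d$. Then every subgroup $\Lambda\le\GL(W)$ of order $n$ is the stabilizer in $\GL(W)$ of a spanning subset of $W\setminus\{0\}$.
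\end{Lem}

\begin{proof}
Assume $v>2n$, and let $r$ be the number of $\Lambda$-orbits on $W\setminus\{0\}$. Let $g\in\GL(W)\setminus\Lambda$. The vectors $w$ with $gw\in\Lambda w$ lie in $n$ proper subspaces, so there are at most $v^d/2$ of them. Hence at least $v^d/(2n)$ orbits of $\Lambda$ are not $g$-invariant, and $\langle\Lambda,g\rangle$ has at most $r-v^d/(4n)$ orbits on $W\setminus\{0\}$. Among the $2^r$ subsets which are $\Lambda$-invariant, at most $v^{d^2}2^{r-v^d/(4n)}$ therefore have a stabilizer different from $\Lambda$. For large $v$ this number is less than $2^r$. Finally, the stabilizer of a subset which does not span $W$ has order at least $v-1>n$.
\end{proof}

From now on $T\ne1$ is a fixed nilpotent group, and $\pi$ is the set of prime divisors of $|T|$. Let $T_1,\ldots,T_r$ be proper normal subgroups of $T$ with cyclic quotients and $T_1\cap\ldots\cap T_r=T'$. Choose distinct primes $s_0,\ldots,s_r\equiv1\pmod{|T|}$. Let $M_0$ be the augmentation ideal of $\FF_{s_0}T$. For $i\ge1$ let $M_i$ be a cyclic group of order $s_i$ on which $T$ acts with kernel $T_i$. Put
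\[M:=M_0\times\ldots\times M_r,\qquad\Lambda:=M\rtimes T.\]
Note that $[M,T]=M$.

Let $v\equiv1\pmod{|M|}$ be a prime with $v>|\Lambda|$, large enough for Lemma~\ref{lem:stabilizer} with $n=|\Lambda|$ and $d=|T|$. Choose $\eta\in\Hom(M,\FF_v^\times)$ non-trivial on every $M_i$, such that on $M_0$ it depends only on the coefficient of $1\in T$. The $|T|$ conjugates of $\eta$ are distinct, and their kernels intersect trivially. Hence the induced module $V:=\eta^\Lambda$ is a faithful $\FF_v\Lambda$-module of dimension $|T|$. Since no $t\in T\setminus\{1\}$ fixes a conjugate of $\eta$, we have
\begin{equation}\label{eq:fpf}
\C_V([M,t])=0\qquad(1\ne t\in T).
\end{equation}

Next choose primes $q\equiv1\pmod v$ and $p\equiv1\pmod q$, and set $\sigma:=\{p,q,v\}$. Then $\Lambda$ is a $\sigma'$-group. By Lemma~\ref{lem:stabilizer} there is a generating set $\Omega$ of $\Hom(V,\FF_q^\times)$, not containing the trivial character, whose stabilizer in $\Aut(V)$ is $\Lambda$. Let $Q$ be the $\FF_q$-space with basis $\{e_\mu:\mu\in\Omega\}$. We let $x\in V$ multiply $e_\mu$ by $\mu(x)$, and we let $\Lambda$ permute the basis as it permutes $\Omega$. This defines $H:=Q\rtimes V$ and $H\rtimes\Lambda$.

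Let $\nu\in\Hom(Q,\FF_p^\times)$ take the same non-trivial value on every $e_\mu$. We extend $\nu$ to $Q\Lambda$ trivially on $\Lambda$, and induce it to an $\FF_p[H\Lambda]$-module $P$. Finally, put
\[L:=P\rtimes(H\rtimes\Lambda),\qquad K:=PH,\qquad N:=KM.\]
Then $K$ is the normal Hall $\sigma$-subgroup of $L$, and $N$ is the normal Hall $\pi'$-subgroup of $L=N\rtimes T$.

\begin{Lem}\label{lem:K}\hfill
\begin{enumerate}[(a)]
\item\label{K:a} $P=\pcore_p(K)$ is the unique minimal normal subgroup of $K$. Moreover, $\Z(K)=1$ and $[P,K']=P$.
\item\label{K:b} If $1\ne Y\le T$, then $[K,[M,Y]]=K$ and $[N,Y]=K[M,Y]$. In particular, $[N,T]=N$.
\item\label{K:c} $L$ acts faithfully on $K$, and $\Aut(K)=LZ$ for a cyclic group $Z$ with $[L,Z]\le K$.
\item\label{K:d} Every $\sigma$-subgroup of $\Out(K)$ is central. If $Y\unlhd T$, then $NY\unlhd\Aut(K)$ and $[NY,\Aut(K)]=N[Y,T]$.
\end{enumerate}
\end{Lem}

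\begin{proof}\hfill
\begin{enumerate}[(a)]
\item The identity is the only diagonal automorphism of $Q$ which fixes $\nu$. Since $\Omega$ generates $\Hom(V,\FF_q^\times)$, the $|V|$ conjugates of $\nu$ under $V$ are distinct. Hence the restriction $\nu^H$ of $P$ to $H$ is absolutely irreducible, and $\C_H(P)\le Q$. Every $V$-invariant subgroup of $Q$ is spanned by some of the $e_\mu$, and $\nu(e_\mu)\ne1$. Thus $\C_H(P)=1$. As $[Q,V]=Q$, we have $K'=PQ$, and the claims follow.

\item By \eqref{eq:fpf}, $[K,[M,Y]]$ covers $K/K'\cong V$. It is normal in the soluble group $K$, so it equals $K$. Now $[N,Y]$ is normal in $N$ and contains $[M,Y]$. Hence it contains $K$.

\item Since $\Lambda$ acts faithfully on $K/K'$, we have $\C_L(K)=\Z(K)=1$. Let $Z\cong\FF_p^\times$ consist of the automorphisms of $K$ which centralize $H$ and act on $P$ as scalars. Then $[L,Z]\le P$.

Let $\alpha\in\Aut(K)$. We modify $\alpha$ successively by elements of $L$. By the theorems of Hall and Sylow we may assume that $\alpha$ normalizes $H$ and $V$. Then $\alpha$ normalizes $Q=\pcore_q(H)$ and permutes its homogeneous components $\langle e_\mu\rangle$, so it stabilizes $\Omega$. After multiplication with an element of $\Lambda$, it centralizes $V$ and therefore acts diagonally on $Q$. Moreover, $\alpha$ permutes the constituents of the $Q$-module $P$, which are the $V$-conjugates of $\nu$. After multiplication with an element of $V$, it fixes $\nu$. Now $\alpha$ centralizes $Q$ and $V$. By absolute irreducibility, $\alpha\in Z$.

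\item By \ref{K:c}, the image of $Z$ in $\Out(K)$ is central of $\sigma'$-index. The remaining claims follow from $[L,Z]\le K$ and $[N,T]=N$.\qedhere
\end{enumerate}
\end{proof}

\begin{Lem}\label{lem:power}
Let $E=K_1\times\ldots\times K_m$ with $K_i\cong K$ and $P_i:=\pcore_p(K_i)$. Every normal $p$-subgroup of $E$ is a product of some of the $P_i$. Every normal subgroup of $E$ isomorphic to $K$ is one of the $K_i$.
\end{Lem}

\begin{proof}
Let $B\unlhd E$ have a non-trivial projection to $K_i$. Then $1\ne[B,K_i]\le B\cap K_i$, and so $P_i\le B$. This proves the first claim. If $B\cong K$, then $B$ has only one minimal normal subgroup. Hence $B$ has only one non-trivial projection, and the second claim follows by comparing orders.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\fU$ be the Fitting formation of soluble groups having a normal Hall $\pi'$-subgroup with nilpotent quotient. For $G\in\fU$ we abbreviate $\pcore(G):=\pcore_{\pi'}(G)$ and $G^\circ:=\pcore^{\pi'}(G)$. If $S$ is a Hall $\pi$-subgroup of $G$, then $G^\circ=[\pcore(G),S]S$. In particular, $G=\pcore(G)G^\circ$.

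\begin{Def}
For $Y\unlhd T$ let $\fC(Y)$ be the class of all $G\in\fU$ such that $G^\circ$ is isomorphic to a subnormal subgroup of
\begin{equation}\label{eq:Pi}
\Pi:=(NY)^m\times S
\end{equation}
for some $m\ge1$ and some nilpotent $\pi$-group $S$.
\end{Def}

Clearly, $\fC(Y)$ contains $NY$, all soluble $\pi'$-groups and all nilpotent $\pi$-groups.

\begin{Lem}\label{lem:structure}
Let $G=G^\circ$ be subnormal in the group $\Pi$ from \eqref{eq:Pi}, and let $\rho_1,\ldots,\rho_m\colon G\to NY$ be the projections. Then
\[\pcore(G)=\pcore(\rho_1(G))\times\ldots\times\pcore(\rho_m(G)).\]
If $\rho_i(G)\ne1$, then $K\le\rho_i(G)$ and $[K,\rho_i(G)]=K$.
\end{Lem}

\begin{proof}
After conjugation, a Hall $\pi$-subgroup $S_0$ of $G$ lies in $Y^m\times S$. Since $G$ is subnormal, we have $[N^m,S_0]=[N^m,S_0,\ldots,S_0]\le G$. On the other hand, $\pcore(G)=[\pcore(G),S_0]\le[N^m,S_0]$. Hence
\[\pcore(G)=[N^m,S_0]=[N,\rho_1(S_0)]\times\ldots\times[N,\rho_m(S_0)].\]
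Now apply Lemma~\ref{lem:K}\ref{K:b}.
\end{proof}

In this situation, $\pcore_\sigma(G)$ is the direct product of the copies $K_i$ of $K$ for which $\rho_i(G)\ne1$. We call them the \emph{cores} of $G$. By Lemma~\ref{lem:power}, they do not depend on the embedding. Regarding $NY$ as a subgroup of $\Aut(K)$, the map $\rho_i$ is the conjugation action of $G$ on $K_i$. A different identification of $K_i$ with $K$ changes $\rho_i$ only by conjugation in $\Aut(K)$, and this preserves $NY$ by Lemma~\ref{lem:K}\ref{K:d}.

The following converse of Lemma~\ref{lem:structure} will be used to verify membership in $\fC(Y)$.

\begin{Lem}\label{lem:converse}
Let $G\in\fU$, and let $\rho_1,\ldots,\rho_m\colon G\to NY$ be homomorphisms with subnormal images. If $(\rho_1,\ldots,\rho_m)$ maps $\pcore(G)$ isomorphically onto $\prod_i\pcore(\rho_i(G))$, then $G\in\fC(Y)$.
\end{Lem}

\begin{proof}
The natural map from $G$ to $X:=\prod_i\rho_i(G)\times G/\pcore(G)$ is injective, and its image contains $\pcore(X)$. Since $X/\pcore(X)$ is nilpotent, the image is subnormal in $X$. Moreover, $X$ is subnormal in $(NY)^m\times G/\pcore(G)$.
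\end{proof}

\begin{Prop}\label{prop:fitting}
$\fC(Y)$ is a Fitting class.
\end{Prop}

\begin{proof}
Closure under normal subgroups is clear. Let $G=G_1G_2$ with normal subgroups $G_1,G_2\in\fC(Y)$. Then $G\in\fU$ and $G^\circ=G_1^\circ G_2^\circ$. We may therefore assume that $G_k=G_k^\circ$ for $k=1,2$. Put $E_k:=\pcore_\sigma(G_k)$ and $R:=E_1\cap E_2$. Then $G$ permutes the cores of $G_k$, and $[E_1,G_2]\le E_1\cap G_2\le R$.

\emph{Step 1: The cores of $G_1$ and $G_2$ are normal in $G$.}\\
By symmetry, suppose that $g\in G_2$ does not normalize a core $K_1$ of $G_1$. Let $P_1:=\pcore_p(K_1)$. The elements $x^{-1}x^g\in R$ with $x\in K_1$ show that $R\le E_1$ projects onto $K_1$. Hence $P_1\le K_1'=[R,K_1]\le R$, and $P_1$ is a minimal normal subgroup of $R$.

The normal closure $B$ of $P_1$ in $G$ is a $p$-subgroup of $R$ with $[B,K_1']=P_1$. By Lemma~\ref{lem:power}, $B$ is a product of subgroups $\widetilde P=\pcore_p(\widetilde K)$, where $\widetilde K$ is a core of $G_2$. One of them satisfies $[\widetilde P,K_1']\ne1$. Since $K_1'\le E_2$ normalizes $\widetilde P$, it follows that $\widetilde P\cap P_1\ne1$. This intersection is normal in $R$, so $P_1\le\widetilde P$. Comparing orders gives $P_1=\widetilde P\unlhd G_2$. But then $K_1\cap K_1^g\ne1$, a contradiction.

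\emph{Step 2: If cores $K_1$ of $G_1$ and $\widetilde K$ of $G_2$ intersect non-trivially, then they are equal.}\\
By Step~1 and Lemma~\ref{lem:K}\ref{K:a}, we have $P_1\le K_1\cap\widetilde K$, and $P_1$ is the unique minimal normal subgroup of $\widetilde K$. Hence the conjugation map $\rho\colon G\to\Aut(K_1)$ is injective on $\widetilde K$. The image of $\widetilde K$ in $\Out(K_1)$ is central by Lemma~\ref{lem:K}\ref{K:d}. It is even trivial, because $\widetilde K=[\widetilde K,G_2]$. Comparing orders yields $\rho(\widetilde K)=\rho(K_1)$. Consequently,
\[\rho([\widetilde K,G_1])=\rho([K_1,G_1])=\rho(K_1)=\rho(\widetilde K),\]
and so $\widetilde K=[\widetilde K,G_1]\le G_1$. Thus $\widetilde K\unlhd E_1$, and Lemma~\ref{lem:power} gives $\widetilde K=K_1$.

\emph{Step 3: Conclusion.}\\
Let $K_1,\ldots,K_m$ be the distinct cores of $G_1$ and $G_2$. By Step~2 they commute pairwise, so $E:=E_1E_2$ is their direct product. Let $\rho_i\colon G\to\Aut(K)$ describe the action on $K_i$. If $K_i$ is not a core of $G_k$, then $[K_i,G_k]\le K_i\cap E_k\le\Z(E_k)=1$. Therefore $\rho_i(G_1)$ and $\rho_i(G_2)$ are subnormal in $NY$ in any case, and so is their product $\rho_i(G)$. By Lemma~\ref{lem:structure}, the map $\rho:=(\rho_1,\ldots,\rho_m)$ sends $\pcore(G_k)$ isomorphically onto $\prod_i\pcore(\rho_i(G_k))$. Hence it sends $\pcore(G)=\pcore(G_1)\pcore(G_2)$ onto $\prod_i\pcore(\rho_i(G))$.

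By Lemma~\ref{lem:converse}, it remains to show that $C:=\pcore(G)\cap\Ker(\rho)$ is trivial. Since $C\cap G_k=1$ for $k=1,2$, we have $C\le\Z(G)$. The subgroup $[\pcore(G_k),\pcore(G)]$ lies in $\pcore(G_k)$, and it is mapped into $K^m$ because $N/K$ is abelian. It is therefore a $\sigma$-group and lies in $E_k$. Thus $\pcore(G)/E$ is abelian. For a Hall $\pi$-subgroup $S$ of $G=G^\circ$ we have $\pcore(G)=[\pcore(G),S]$, so $S$ has no non-trivial fixed point on $\pcore(G)/E$. It follows that $C\le E$, and finally $C\le\Z(E)=1$.
\end{proof}

\begin{Lem}\label{lem:lockett}
$\fC(Y)$ is a Lockett class.
\end{Lem}

\begin{proof}
Let $G\in\fC(Y)^*$ and $R:=(G\times G)_{\fC(Y)}$. As a quotient of $R$, the group $G$ lies in $\fU$. Now $R$ contains $\pcore(G)\times\pcore(G)$, and a Hall $\pi$-subgroup of $R$ projects onto Hall $\pi$-subgroups of both factors. Hence $\pcore(R^\circ)=D\times D$ with $D:=\pcore(G^\circ)$, and $\Z(D)=1$ by Lemma~\ref{lem:structure}.

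A core of $R^\circ$ has only one minimal normal subgroup. It therefore meets one of the two factors $D$ trivially, centralizes that factor and lies in the other one. Let $K_1,\ldots,K_l$ be the cores in $D\times1$. The corresponding maps $\rho_1,\ldots,\rho_l$ factor through the first projection $R^\circ\to G^\circ$, while the remaining $\rho_i$ are trivial on $D\times1$. By Lemma~\ref{lem:structure}, the induced maps on $G^\circ$ satisfy the hypothesis of Lemma~\ref{lem:converse}. Hence $G\in\fC(Y)$.
\end{proof}

We need the following known facts, where $\fX$ is any Fitting class.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} We have $\fX_*\subseteq\fX\subseteq\fX^*=(\fX^*)^*=(\fX_*)^*$, and both operators preserve inclusions (see \cite[Section~X.1]{DH}).
\item\label{F2} If $G\in\fX$, then $[G,\Aut(G)]\le G_{\fX_*}$ (see \cite[Section~X.1]{DH}).
\item\label{F3} Let $s$ be a prime and $G\in\fS$. For $g\in G$ let $\det_s(g)\in\FF_s^\times$ be the product of the determinants of $g$ on the $s$-factors of a chief series. Then $G_{\fS_*}\le\Ker(\det_s)$ (see \cite{BG} or \cite[Section~IX.2]{DH}).
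\item\label{F4} $\fS_{\pi'}\cap\fS_*=(\fS_{\pi'})_*$ (see \cite{BryceCossey}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:fitting} and Lemma~\ref{lem:lockett}, the $\fC(Y)$ are Lockett classes. By Lemmas~\ref{lem:structure} and \ref{lem:converse}, a group $G\in\fC(T)$ lies in $\fC(Y)$ if and only if $G^\circ$ induces a subgroup of $NY$ on each of its cores. This proves the first formula in \ref{main:a}. As a Fitting class, $\fC(Y)$ is generated by $NY$, the soluble $\pi'$-groups and the nilpotent $\pi$-groups. Since $NY_1Y_2$ is the product of the normal subgroups $NY_1$ and $NY_2$, the second formula follows.

For \ref{main:b} put $\fX:=\fC(Y)$ and $\overline Y:=Y/[Y,T]$, and let $x\mapsto\overline x$ be the natural map $NY\to\overline Y$. Given $G\in\fX$, choose a subnormal embedding of $G^\circ$ into a group $\Pi$ as in \eqref{eq:Pi} and define
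\[\tau_G(g):=\overline{\rho_1(g)}\cdots\overline{\rho_m(g)}\in\overline Y\qquad(g\in G^\circ).\]
Only the cores contribute to this product, and $\Aut(K)$ centralizes $\overline Y$ by Lemma~\ref{lem:K}\ref{K:d}. Hence $\tau_G$ does not depend on the embedding. It extends uniquely to a homomorphism $G\to\overline Y$ which is trivial on $\pcore(G)$. For $G_0\unlhd G$ we may use the same embedding, so $\tau_{G_0}$ is the restriction of $\tau_G$. Consequently,
\[\fK_B:=\{G\in\fX:\tau_G(G)\le B\}\]
is a Fitting class for every $B\le\overline Y$, and $G_{\fK_B}=\tau_G^{-1}(B)$ for $G\in\fX$. The kernel of $\tau_{G\times G}$ contains $(g,g^{-1})$ for every $g\in G$. Thus $\fK_1\subseteq\fX\subseteq\fK_1^*$, and \ref{F1} gives $\fX_*\subseteq\fK_1\subseteq\fK_B$.

Next we show that
\begin{equation}\label{eq:kernel}
\Ker(\tau_\Pi)\le\Pi_{\fX_*}.
\end{equation}
For $x\in NY$ let $e_i(x)$ be its copy in the $i$-th factor of $\Pi$. The kernel of $\tau_\Pi$ is generated by the subgroups $e_i(N[Y,T])$, the elements $e_1(x)^{-1}e_i(x)$ and $S$. The first of these lie in $[\Pi,\Aut(\Pi)]$ by Lemma~\ref{lem:K}\ref{K:d}. So do the elements $e_1(x)^{-1}e_i(x)$, since the factors can be permuted. By \ref{F2}, all of them lie in $\Pi_{\fX_*}$. Let $S_0$ be a Sylow subgroup of $S$, of exponent $k$. Then $W:=S_0\wr C_k$ is a nilpotent $\pi$-group, and the diagonal copy of $S_0$ lies in $W'$ by \cite[Lemma~2.1]{Sambale}. Since $W'\in\fX_*$ by \ref{F2}, we obtain $S_0\in\fX_*$. This proves \eqref{eq:kernel}.

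Now let $\fZ$ be a Fitting class with $\fX_*\subseteq\fZ\subseteq\fS_*$, and let $B(\fZ)$ be the image of $(NY)_\fZ$ in $\overline Y$. Since $\Pi=\Ker(\tau_\Pi)e_1(NY)$, the inclusion \eqref{eq:kernel} and Dedekind's law yield $\Pi_\fZ=\tau_\Pi^{-1}(B(\fZ))$. Moreover, \ref{F4} and \ref{F1} give $\fS_{\pi'}\cap\fS_*\subseteq\fX_*\subseteq\fZ$. As $G=\pcore(G)G^\circ$ and $G^\circ$ is subnormal in $\Pi$, we conclude for all $G\in\fX$ that
\begin{equation}\label{eq:membership}
G\in\fZ\iff\pcore(G)\in\fS_*\text{ and }\tau_G(G)\le B(\fZ).
\end{equation}

It remains to compute $B(\fS_*)$. By \ref{F2}, $NT'=L'\le L_{\fS_*}$. For $1\le i\le r$, a chief series of $L$ has exactly one $s_i$-factor, and its centralizer is $NT_i$. Hence \ref{F3} gives $L_{\fS_*}\le\bigcap_iNT_i=NT'$. It follows that $(NY)_{\fS_*}=NY\cap NT'=N(Y\cap T')$, that is,
\[B(\fS_*)=(Y\cap T')/[Y,T].\]
By \eqref{eq:membership}, $\fZ\mapsto B(\fZ)$ is an order embedding of $\cD(\fX)$ into the subgroup lattice of $B(\fS_*)$. It is surjective, because $\fK_B\cap\fS_*\in\cD(\fX)$ is mapped to $B$ for every $B\le B(\fS_*)$.
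\end{proof}

\section{Consequences}\label{sec:consequences}

Following \cite{Sambale}, a character of $G$ is \emph{universally extendible} if it extends to every finite group which contains $G$ as a normal subgroup and leaves the character invariant.

\begin{Cor}\label{cor:characters}
For $Y\unlhd T$ the following statements are equivalent:
\begin{enumerate}[(1)]
\item\label{c1} $\fC(Y)$ satisfies the Lockett condition.
\item\label{c2} $Y\cap T'=[Y,T]$.
\item\label{c3} Every $T$-invariant linear character of $Y$ extends to $T$.
\item\label{c4} Every $\Aut(NY)$-invariant linear character of $NY$ is universally extendible.
\end{enumerate}
\end{Cor}

\begin{proof}
Theorem~\ref{thm:main} gives \ref{c1}$\Leftrightarrow$\ref{c2}. The $T$-invariant linear characters of $Y$ are those of $Y/[Y,T]$, and such a character extends to $T$ exactly when it is trivial on $Y\cap T'$. This shows \ref{c2}$\Leftrightarrow$\ref{c3}.

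Let $G:=NY$. Then $K$ is characteristic in $G$, $\C_G(K)=1$ and $G\unlhd\Aut(K)$. Hence $A:=\Aut(G)$ can be identified with $\Aut(K)$. Lemma~\ref{lem:K} gives $[G,A]=N[Y,T]$ and $G\cap A'=N(Y\cap T')$. By \cite[Proposition~3.4]{Sambale}, an $A$-invariant linear character of $G$ is universally extendible exactly when it is trivial on $G\cap A'$. This shows \ref{c2}$\Leftrightarrow$\ref{c4}.
\end{proof}

\begin{Ex}\hfill
\begin{enumerate}[(i)]
\item Let $T=Q_8$, and let $Y_1$ and $Y_2$ be distinct subgroups of order $4$. The classes $\fX:=\fC(Y_1)$ and $\fY:=\fC(Y_2)$ consist of $2$-nilpotent groups and satisfy the Lockett condition. The group $N\Z(T)$ lies in $\fX_*\cap\fY_*$, but not in $(\fX\cap\fY)_*$.

\item Joins behave no better than intersections. Let $T=Q_8\times\langle c\rangle$ with $c$ of order $2$, and let $z$ be the involution of $Q_8$. Then $Y_1:=\langle c\rangle$ and $Y_2:=\langle cz\rangle$ meet $T'=\langle z\rangle$ trivially, whereas $Y_1Y_2$ is central and contains $T'$. Thus $\fC(Y_1)$ and $\fC(Y_2)$ satisfy the Lockett condition, but their join does not.

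\item Let $n\ge2$, and let $T$ be extraspecial of order $2^{1+2n}$. A subgroup $Y\ge T'$ satisfies \ref{c2} if and only if $Y\ne T'$. Let $Y_1/T',\ldots,Y_n/T'$ be the coordinate hyperplanes of an $n$-dimensional subspace of $T/T'$. Then the intersection of any $j$ of the classes $\fC(Y_i)$ satisfies the Lockett condition for $1\le j<n$, but not for $j=n$.
\end{enumerate}
\end{Ex}

\section{Subclasses of \texorpdfstring{$\Fit(S_3)$}{Fit(S3)}}\label{sec:S3}

This section does not use the notation of the previous ones. Fitting classes defined by central products of special groups have been studied before (see \cite[Chapter~IX]{DH}). The point here is that infinitely many of them have distinct intersections with the class $\Fit(S_3)$ generated by $S_3$.

Fix $k\ge1$. We call a non-abelian $3$-group $E$ \emph{$k$-special} if $|\Z(E)|=3^k$ and $[x,E]=\Z(E)$ for all $x\in E\setminus\Z(E)$. Such groups are also known as semi-extraspecial. A \emph{$k$-product} is a group $D=E_1\cdots E_m$ with $m\ge0$ and pairwise commuting $k$-special subgroups $E_i$.

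Commuting $k$-special groups with the same center generate a $k$-special group. We may thus assume that the centers $Z_i:=\Z(E_i)$ are distinct. We have $\Z(D)=D'=Z_1\cdots Z_m$. For $x=x_1\cdots x_m$ with $x_i\in E_i$, the group $[x,D]$ is the product of those $Z_i$ with $x_i\notin Z_i$. In particular,
\begin{equation}\label{eq:breadth}
|[x,D]|\ge3^k\qquad(x\in D\setminus\Z(D)),
\end{equation}
and the $Z_i$ are precisely the subgroups $[x,D]$ of order $3^k$. Hence $\Aut(D)$ permutes the $Z_i$, and in the same way the subgroups
\[F_i:=E_i\Z(D)=\{x\in D:[x,D]\le Z_i\}.\]

\begin{Lem}\label{lem:split}
Let a $2$-group $X$ act on a $k$-product $D$ and centralize $\Z(D)$. Then $A:=[D,X]$ is a $k$-product, and $D=AC$ for a $k$-product $C\le\C_D(X)$ with $[A,C]=1$.
\end{Lem}

\begin{proof}
The three subgroups lemma gives $[A,\C_D(X)]=1$. Since $X$ centralizes $Z_i$, it normalizes $F_i$. Put $A_i:=[F_i,X]$ and $C_i:=\C_{E_i}(X)$, so that $F_i=A_iC_i\Z(D)$. For $x\in A_i\setminus\Z(D)$ we obtain $[x,A_i]=[x,F_i]=Z_i$. Moreover, $A_i\cap\Z(D)\le\C_{A_i}(X)\le A_i'\le Z_i$. Hence $A_i$ is trivial or $k$-special, and $A=A_1\cdots A_m$ is a $k$-product. Similarly, $C_i$ equals $Z_i$ or is $k$-special. Let $C$ be the product of the non-abelian $C_i$. Then $AC$ covers $D/D'$, so $D=AC$.
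\end{proof}

Let $\fH_k$ be the class of $\{2,3\}$-groups $G$ with a normal Sylow $3$-subgroup such that, for a Sylow $2$-subgroup $S$, the group $D:=[\pcore_3(G),S]$ is a $k$-product and $S$ centralizes $\Z(D)$.

\begin{Prop}\label{prop:Hk}
$\fH_k$ is a Fitting class.
\end{Prop}

\begin{proof}
Let $G_0\unlhd G\in\fH_k$ and $S_0:=S\cap G_0$. Then $[\pcore_3(G_0),S_0]=[D,S_0]$. By Lemma~\ref{lem:split} this is a $k$-product, and its center lies in $D'$. Hence $G_0\in\fH_k$.

Now let $G=G_1G_2$ with normal subgroups $G_1,G_2\in\fH_k$. We may replace $G_i$ by $\pcore^{2'}(G_i)$. Then $G_i=D_iS_i$, where $S_i$ is a Sylow $2$-subgroup of $G_i$ and $D_i=[D_i,S_i]$ is a $k$-product with $D_i'=\Z(D_i)\le\Z(G_i)$. Note that $[D_1,G_2]\le D_2$.

We claim that $G_2$ centralizes $\Z(D_1)$. Let $F$ be one of the subgroups $F_i$ of $D_1$, and let $Z:=F'$. Suppose that $g\in D_2$ does not normalize $F$. Then $[F,F^g]=1$, and for $x,y\in F$ we get
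\[[x,y][x,y]^g=[x^{-1}x^g,y^{-1}y^g]\in D_2'\le\Z(G_2).\]
Thus $g^2$ centralizes $Z$. Since $g$ has odd order, $g$ centralizes $Z$ and normalizes $F$, a contradiction. Hence $D_2$ normalizes $F$ and $Z$.

If $[F,G_2]\le\Z(D_1)$, then $G_2$ centralizes $Z=F'$. Otherwise there are $x\in F$ and $g\in G_2$ such that $u:=x^{-1}x^g\notin\Z(D_1)$. Whether or not $g$ normalizes $F$, we have $[u,F]=Z$. Since $u\in D_2\unlhd G$, it follows that $Z$ is a normal subgroup of $D_2$ of order $3^k$. Now $[Z,D_2]<Z$, and \eqref{eq:breadth} forces $Z\le\Z(D_2)\le\Z(G_2)$. This proves the claim. By symmetry, $\Z(D_1)\Z(D_2)\le\Z(G)$.

By Lemma~\ref{lem:split}, $D_1=AC$ with $A=[D_1,S_2]\le D_2$ and a $k$-product $C$ which centralizes $A$ and $S_2$. Since $\C_{D_2}(S_2)\le D_2'$, we have $D_1\cap D_2\le A\Z(G)$. Let $c\in C$ and $y\in D_2$. For $a\in A$ we have $a^y\in a\Z(G)$, so $[c^y,a]=[c^y,a^y]=1$. Hence $[c,y]$ centralizes $A$. It also lies in $A\Z(G)$, and $\Z(A)\le D_1'\le\Z(G)$. Therefore $[C,D_2]\le\Z(G)$. The three subgroups lemma now yields $[D_2,C]=[D_2,S_2,C]=1$. Thus $D_1D_2=CD_2$ is a $k$-product whose center lies in $\Z(G)$, and $G\in\fH_k$.
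\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S3}]
Let $U$ be the group of upper unitriangular $3\times3$-matrices over $\FF_{3^k}$. It is $k$-special and normalized by $a:=\diag(-1,1,1)$ and $b:=\diag(1,1,-1)$. The subgroup $[U,a]$ is elementary abelian of order $3^{2k}$ and inverted by $a$. Hence $[U,a]\langle a\rangle$ is isomorphic to a normal subgroup of $S_3^{2k}$, and the same holds for $[U,b]\langle b\rangle$. These two groups are normal in $U\langle a,b\rangle$ and generate it. Therefore the normal subgroup $X_k:=U\langle ab\rangle$ lies in $\Fit(S_3)$.

The element $ab$ inverts $U/\Z(U)$ and centralizes $\Z(U)$, so $[U,ab]=U$ and $X_k\in\fH_k$. In a non-trivial $j$-product $D$, the smallest order of a non-trivial subgroup $[x,D]$ is $3^j$. Hence $X_k\notin\fH_j$ for $j\ne k$. By Proposition~\ref{prop:Hk}, the classes $\Fit(S_3)\cap\fH_k$ with $k\ge1$ are pairwise incomparable Fitting classes.
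\end{proof}

\begin{thebibliography}{99}

\bibitem{BeidlemanHauck}
J.~C. Beidleman and P. Hauck, \textit{\"Uber Fittingklassen und die Lockett-Vermutung}, Math. Z. \textbf{167} (1979), 161--167.

\bibitem{BergerCossey}
T.~R. Berger and J. Cossey, \textit{An example in the theory of normal Fitting classes}, Math. Z. \textbf{154} (1977), 287--293.

\bibitem{BG}
D. Blessenohl and W. Gasch\"utz, \textit{\"Uber normale Schunck- und Fittingklassen}, Math. Z. \textbf{118} (1970), 1--8.

\bibitem{BBH}
R.~M. Bryant, R.~A. Bryce and B. Hartley, \textit{The formation generated by a finite group}, Bull. Austral. Math. Soc. \textbf{2} (1970), 347--357.

\bibitem{BryceCossey}
R.~A. Bryce and J. Cossey, \textit{A problem in the theory of normal Fitting classes}, Math. Z. \textbf{141} (1975), 99--110.

\bibitem{Dark}
R.~S. Dark, \textit{Some examples in the theory of injectors of finite soluble groups}, Math. Z. \textbf{127} (1972), 145--156.

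\bibitem{DH}
K. Doerk and T. Hawkes, \textit{Finite soluble groups}, Walter de Gruyter, Berlin, 1992.

\bibitem{Isaacs}
I.~M. Isaacs, \textit{Linear groups as stabilizers of sets}, Proc. Amer. Math. Soc. \textbf{62} (1977), 28--30.

\bibitem{Kourovka}
E.~I. Khukhro and V.~D. Mazurov (eds.), \textit{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{Lockett}
F.~P. Lockett, \textit{The Fitting class $\mathfrak F^*$}, Math. Z. \textbf{137} (1974), 131--136.

\bibitem{Sambale}
B. Sambale, \textit{Universally extendible characters}, arXiv:2610.20520 (2026).

\bibitem{Vorobev}
N.~T. Vorob'ev, \textit{Radical classes of finite groups with the Lockett condition}, Mat. Zametki \textbf{43} (1988), 161--168.

\end{thebibliography}
\end{document}
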